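\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*)}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\frf}{\mathfrak f}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\err}{\mathrm{err}}
\DeclareMathOperator{\supp}{supp}

\title{Optimal convergence rates for sparse triangular transports\\ in infinite dimensions}
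\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho$ and $\pi$ be probability measures on $[-1,1]^\N$ whose densities are positive holomorphic functions of series with $p$-summable terms. For $p<1$, Zech and Marzouk constructed rational triangular maps with $N$ degrees of freedom that push $\rho$ to within $O(N^{-1/p+1})$ of $\pi$. We prove that, for all $p\le1$, the same class of maps achieves $O(N^{-1/p+1/2})$ in total variation, in the Hellinger distance and in all Wasserstein distances including $W_\infty$, and $O(N^{-2/p+1})$ in the Kullback--Leibler divergence. Except for $W_\infty$, these bounds extend to all $p<2$ if the series satisfies an upper $\ell^p$-estimate, as orthogonal expansions do. Lower bounds, valid for general $N$-parameter families, show that the exponents are optimal and that the restrictions on $p$ cannot be removed.
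\end{abstract}

\section{Introduction}
A transport map converts samples from a simple reference measure $\rho$ into samples from a target $\pi$. In Bayesian inverse problems for partial differential equations, the unknown lies in a Banach space $Y$ and is often modelled as
\[
\Phi(y)=\sum_{j\in\N}y_j\psi_j,\qquad y\in U:=[-1,1]^\N,
\]
with uniformly distributed coefficients \cite{DS}. If the forward operator is holomorphic, the posterior $\pi$ of the coefficients has a density $\frf(\Phi(y))$ with $\frf$ holomorphic. One then looks for a map $\tilde T:U\to U$ with few parameters and $\tilde T_\sharp\rho\approx\pi$. Triangular maps are a standard choice; see \cite{EM} and the survey \cite{BBH}. We determine the best rate of convergence that such maps can attain.

The starting point is the theorem of Zech and Marzouk \cite[Thm.~2.3]{ZM2}, which builds on their finite dimensional analysis \cite{ZM1}. If $\sum_j\|\psi_j\|^p<\infty$ for some $p<1$, they approximate the Knothe--Rosenblatt (KR) transport by rational maps with $N$ degrees of freedom. The error is $O(N^{-1/p+1})$ in the total variation, Hellinger and Wasserstein distances and in the Kullback--Leibler divergence. This is the familiar rate for \emph{uniform} sparse polynomial approximation of the density.

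In mean square, a single function of this type can be approximated at the rate $1/p-1/2$ \cite{CDS,CCS}. That rate is optimal \cite{ADM}; see also the $L^2$ and $L^\infty$ entropy bounds in \cite{HWZ}. For affine elliptic equations, $p$-summability of the polynomial coefficients extends to $p<2$ under a weighted ellipticity condition \cite{BCM}. Westermann and Zech \cite{WZ}, and independently Cui, Dolgov and Zahm \cite{CDZ}, approximate the square root of the target density and use the exact transport of the surrogate. Dimension independent rates for this method are given in \cite[Sec.~5.3]{WZ}. Combining their approach with the mean square bounds just mentioned yields the Hellinger rate $1/p-1/2$ for $p<1$ and a uniform reference, for a map defined implicitly as the inverse of a rational map. We claim no novelty for that observation. It does not concern the explicit maps of \cite{ZM2}, gives no control of $W_\infty$, and does not say whether weak distances such as $W_1$ allow faster convergence. General estimates that convert errors of maps into errors of measures can be found in \cite{BHKMS}.

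\subsection{Contributions and outline}
Sec.~\ref{sec:main} states the results. Under the hypotheses of \cite{ZM2}, and with the same class of maps, the rate improves from $1/p-1$ to $1/p-1/2$ in every distance considered there, and to $2/p-1$ in the Kullback--Leibler divergence. The endpoint $p=1$ is included, and so is the worst case distance $W_\infty$. An upper $\ell^p$-estimate extends the range to $p<2$.

In Sec.~\ref{sec:an} we extend the KR transport holomorphically and bound its Legendre coefficients. Sec.~\ref{sec:tr} constructs the approximations, by thresholding and by random selection of coefficients. Sec.~\ref{sec:meas} passes to the pushforward measures. Two points matter there. The errors of the infinitely many components add in squares. Also, $W_\infty$ is controlled by the uniform errors of low dimensional marginals, which can be much smaller than the uniform error of the density. Sec.~\ref{sec:low} contains the lower bounds. The proofs are collected in the appendix.

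\section{Main result}\label{sec:main}
Write $U_k=[-1,1]^k$ and $y_{[k]}=(y_1,\dots,y_k)$. The symbol $\mu$ denotes the uniform probability measure on $U$, or on any subset of the coordinates, and all densities are taken with respect to $\mu$. For a real Banach space $Z$, let $Z_\C$ be its complexification.

\begin{assumption}\label{ass}
Let $p\in(0,2]$ and $s:=\max\{1,p\}$. Let $b\in\ell^p(\N)$ be a positive sequence, and set $\|z\|_b:=(\sum_j|b_jz_j|^s)^{1/s}$. For $(*,Z)\in\{(\rho,X),(\pi,Y)\}$ there are $\psi_{*,j}\in Z$, an open set $O_*\subseteq Z_\C$ and a holomorphic function $\frf_*:O_*\to\C$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\|\sum_jx_j\psi_{*,j}\|_Z\le\|x\|_b$ for all finitely supported real sequences $x$;
\item $\Phi_*(y):=\sum_jy_j\psi_{*,j}$ converges and belongs to $O_*$ for all $y\in U$;
\item $f_*:=\frf_*\circ\Phi_*$ is positive on $U$ and is the density of the probability measure $*$.
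\end{enumerate}
\end{assumption}

For $p\le1$, condition (a) says only that $\|\psi_{*,j}\|_Z\le b_j$. The hypotheses of \cite{ZM2} therefore imply Assumption~\ref{ass}. For $p>1$, (a) is an upper $\ell^p$-estimate. It holds if the $\psi_{*,j}$ are orthogonal in a Hilbert space with norms at most $b_j$, as in a Karhunen--Lo\`eve expansion. We abbreviate $\Phi=\Phi_\pi$.

For $\eta\ge0$ and polynomials $p_k$ on $U_k$, define $\tilde T=(\tilde T_k)_{k\in\N}$ by
\begin{equation}\label{eq:ansatz}
\tilde T_k(y_{[k]}):=-1+2\,\frac{\int_{-1}^{y_k}\big(\eta+(1+p_k(y_{[k-1]},t))^2\big)\dd t}{\int_{-1}^{1}\big(\eta+(1+p_k(y_{[k-1]},t))^2\big)\dd t}.
\end{equation}
If the denominators do not vanish, $\tilde T$ is a monotone triangular bijection of $U$ with rational components. If $p_k=0$, then $\tilde T_k=y_k$. The case $\eta=0$ is the parametrization of \cite{ZM1,ZM2}; we need $\eta>0$ only for $p>1$. Let $\cT_N$ be the set of all such maps for which
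\[
p_k\in\operatorname{span}\{y^\nu:\nu\in\Lambda_k\},\qquad\sum_{k\in\N}|\Lambda_k|\le N,
\]
with downward closed, possibly empty, sets $\Lambda_k\subseteq\N_0^k$.

Fix a positive sequence $c\in\ell^1(\N)$ and equip $U$ with the metric $d_c(x,y)=\sum_jc_j|x_j-y_j|$. We write $W_q$, $1\le q\le\infty$, for the Wasserstein distances on $(U,d_c)$ and on $Y$. The total variation distance $\TV$, the Hellinger distance $\mathrm H$ and the Kullback--Leibler divergence $\KL$ are normalized so that $\TV\le\sqrt2\,\mathrm H\le\sqrt{\KL}$. In upper bounds, $C$ denotes constants that depend only on $c$ and the data in Assumption~\ref{ass}, and never on $k$ or $N$. Constants $C_q$ may also depend on $q$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold with $p\in(0,2)$. For every $N\in\N$ there is $\tilde T\in\cT_N$ such that $\tilde\pi:=\tilde T_\sharp\rho$ satisfies
\begin{align}
\TV(\tilde\pi,\pi)+\mathrm H(\tilde\pi,\pi)+\sqrt{\KL(\tilde\pi\|\pi)}&\le CN^{-\frac1p+\frac12},\label{eq:main1}\\
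W_q(\tilde\pi,\pi)+W_q(\Phi_\sharp\tilde\pi,\Phi_\sharp\pi)&\le C_qN^{-\frac1p+\frac12}\qquad\forall q\in[1,\infty).\label{eq:main2}
\end{align}
If $p\le1$, then $\tilde T$ can be chosen with $\eta=0$ and such that \eqref{eq:main2} holds for all $q\in[1,\infty]$, with a constant independent of $q$.
\end{theorem}

For example, let the $\psi_j$ be orthogonal with $\|\psi_j\|=j^{-\beta}$. Then \cite{ZM2} requires $\beta>1$ and gives every rate below $\beta-1$. Thm.~\ref{thm:main} requires $\beta>1/2$ and gives every rate below $\beta-1/2$.

The next theorem shows that neither the exponent nor the range can be improved. Take $\rho=\mu$, which satisfies Assumption~\ref{ass} trivially, and put
\[
E_{N,q}:=\inf_{\tilde T\in\cT_N}W_q\big((\Phi\circ\tilde T)_\sharp\mu,\Phi_\sharp\pi\big).
\]

\begin{theorem}\label{thm:sharp}
Each of the following bounds holds for one fixed target $\pi$ and all sufficiently large $N$.
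\begin{enumerate}
\item For every $p\in(0,2]$ there is a target satisfying Assumption~\ref{ass}, with $Y=\ell^2$ and orthogonal $\psi_{\pi,j}$, such that
\[
E_{N,1}\ge N^{-\frac1p+\frac12}\exp\big(-C\sqrt{\log N}\,\log\log N\big).
\]
\item There is a target satisfying (b) and (c), with $\sum_j\|\psi_{\pi,j}\|_Y^p<\infty$ for every $p>1$, such that $E_{N,1}\ge N^{-o(1)}$.
\item For every $p\in(1,2)$ there is a target satisfying Assumption~\ref{ass}, with $Y=\ell^p$, such that $E_{N,\infty}\ge N^{-o(1)}$.
\end{enumerate}
\end{theorem}

On $Y$ we have $W_1\le\operatorname{diam}(\Phi(U))\,\TV$, so (i) and (ii) also apply to the three quantities in \eqref{eq:main1}. By (i), the exponent is optimal and there is no algebraic rate at $p=2$. By (ii), summability alone gives no algebraic rate for any $p>1$, although it gives the rate $1/2$ at $p=1$. By (iii), the bound for $W_\infty$ stops at $p=1$. The theorem is not specific to $\cT_N$; see Thm.~\ref{thm:low}.

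\begin{remark}
For $p\le1$, even the order in \eqref{eq:main1} cannot be improved. Let $f_\pi=1+\sum_jb_jy_j$ with $b$ nonincreasing and $\|b\|_{\ell^1}\le1/2$. A map in $\cT_N$ leaves all coordinates outside a set $I$ with $|I|\le N$ unchanged. By Khintchine's inequality,
\[
\TV(\tilde T_\sharp\mu,\pi)\ge\tfrac12\Big\|\sum_{j\notin I}b_jy_j\Big\|_{L^1(\mu)}\ge C^{-1}\sqrt N\,b_{2N}.
\]
For $b\in\ell^p$, the sequence $N^{1/p}b_{2N}$ can tend to zero arbitrarily slowly along a subsequence.
\end{remark}

\begin{remark}
Positivity in (c) cannot be dropped. Let $f_\pi=3y_1^2$ and $\rho=\mu$. For $\tilde T\in\cT_N$, the component $\tilde T_1$ is a polynomial of degree at most $2N+1$. By Markov's inequality for polynomials, the first marginal of $\tilde T_\sharp\mu$ has density at least $(2N+1)^{-2}$. Hence $\TV\ge C^{-1}N^{-3}$, although (a) and (b) hold for every $p$.
\end{remark}

\section{Analyticity of $T$}\label{sec:an}
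Assumption~\ref{ass} with $p<2$ is in force until the end of Sec.~\ref{sec:meas}. For $*\in\{\rho,\pi\}$, let $\hat f_{*,0}=1$ and
\[
\hat f_{*,k}(y_{[k]}):=\int_Uf_*(y_{[k]},t)\dd\mu(t),\qquad f_{*,k}:=\frac{\hat f_{*,k}}{\hat f_{*,k-1}},\qquad G_{*,k}(y_{[k]}):=\int_{-1}^{y_k}f_{*,k}(y_{[k-1]},t)\dd t.
\]
The KR transport $T=(T_k)_{k\in\N}$ is determined recursively by
\begin{equation}\label{eq:KR}
G_{\pi,k}\circ T_{[k]}=G_{\rho,k},\qquad T_{[k]}:=(T_1,\dots,T_k).
\end{equation}
It is a bijection of $U$ with $T_\sharp\rho=\pi$; see \cite{BKM} and \cite[Thm.~3.3]{ZM2}. Set $R_k:=\partial_kT_k$, and consider the open convex sets
\[
D_k(r):=\{x+h:\ x\in U_k,\ h\in\C^k,\ \|h\|_b<r\}.
\]
The next result is a variant of \cite[Prop.~4.2]{ZM2}, with one domain in place of a family of product domains. We give a direct proof that also covers $p\ge1$.

\begin{proposition}\label{prop:hol}
There are $r>0$ and $\eta_0\in(0,1/2]$ such that, for every $k$, the function $T_k$ extends holomorphically to $D_k(r)$, and on this set
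\[
|R_k|\le C,\qquad\Re R_k\ge2\eta_0,\qquad|R_k(z)-1|\le Cb_k\quad\text{if }z_k\in[-1,1].
\]
\end{proposition}

For $\eta\in[0,\eta_0]$, the function
\[
Q_k:=\sqrt{(1+\eta)R_k-\eta}-1
\]
is therefore holomorphic on $D_k(r)$. It satisfies $|Q_k|\le2|R_k-1|$, and $1+Q_k\ge\sqrt{\eta_0}$ on $U_k$. Substituting $Q_k$ for $p_k$ in \eqref{eq:ansatz} gives $T_k$ exactly.

Let $L_\nu$ be the tensorized Legendre polynomials, orthonormal in $L^2(\mu)$, and expand $Q_k=\sum_{\nu\in\N_0^k}l_{k,\nu}L_\nu$. Fix a sequence $1\le\lambda_j\to\infty$ with $(\lambda_jb_j)_j\in\ell^p$, and put
\[
u_\nu:=\prod_j(1+2\nu_j),\qquad w_\nu:=u_\nu^3\prod_{j\in\supp\nu}\lambda_j.
\]
Recall that $\|L_\nu\|_\infty\le u_\nu^{1/2}$ and $\|\partial_jL_\nu\|_\infty\le\nu_j^2u_\nu^{1/2}$. In particular,
\begin{equation}\label{eq:Lnu}
\|L_\nu\|_\infty+\sum_j\|\partial_jL_\nu\|_\infty\le w_\nu.
\end{equation}

\begin{lemma}\label{lem:coef}
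There are explicit numbers $a_{k,\nu}>0$, depending only on $b$, $\lambda$, $p$ and $r$, such that
\[
w_\nu|l_{k,\nu}|\le Ca_{k,\nu}\qquad\text{and}\qquad S:=\sum_{k\in\N}\sum_{\nu\in\N_0^k}u_\nu a_{k,\nu}^p<\infty.
\]
\end{lemma}

\section{Convergence of the transport}\label{sec:tr}
Given $N$, set $\eps:=(8S/N)^{1/p}$. We use two constructions.
\begin{description}
\item[Thresholding ($p<2$).] Take $\eta=\eta_0$ and $p_k:=\sum_{\nu:\,a_{k,\nu}\ge\eps}l_{k,\nu}L_\nu$.
\item[Random selection ($p\le1$).] Take $\eta=0$. Let $\xi_{k,\nu}$ be independent Bernoulli variables with means $\theta_{k,\nu}:=\min\{1,a_{k,\nu}/\eps\}$, and set $p_k:=\sum_\nu\xi_{k,\nu}\theta_{k,\nu}^{-1}l_{k,\nu}L_\nu$.
\end{description}
In both cases $\Lambda_k$ is the downward closure of the set of selected indices. It is thus chosen a priori, without knowledge of the coefficients $l_{k,\nu}$. The second construction is a form of Maurey's empirical method \cite{Pis81}, and serves to control $W_\infty$. Write
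\[
e_k:=Q_k-p_k=\sum_\nu\alpha_{k,\nu}L_\nu,\qquad\err^2:=\sum_{k,\nu}w_\nu^2\alpha_{k,\nu}^2.
\]

\begin{theorem}\label{thm:tr}
Thresholding yields a map $\tilde T\in\cT_N$ with
\begin{equation}\label{eq:good}
\err\le CN^{-\frac1p+\frac12}\qquad\text{and}\qquad\eta+(1+p_k)^2\ge\frac{\eta_0}4\quad\text{on }U_k,\ \forall k.
\end{equation}
If $p\le1$ and $N$ is large enough, then with probability at least $5/8$ random selection yields a map $\tilde T\in\cT_N$ that satisfies \eqref{eq:good} and
\begin{equation}\label{eq:good2}
\sum_k\|e_k\|_\infty\le\min\Big\{CN^{-\frac1p+1},\frac{\sqrt{\eta_0}}2\Big\}.
\end{equation}
Whenever \eqref{eq:good} holds, we have for all $q\in[2,\infty)$
\begin{equation}\label{eq:Lq}
\Big(\sum_k\|T_k-\tilde T_k\|_{L^q(\mu)}^2\Big)^{1/2}\le C_qN^{-\frac1p+\frac12}.
\end{equation}
\end{theorem}

\section{Convergence of the pushforward measures}\label{sec:meas}
For $p>1$ the product $\prod_k\partial_kT_k$ need not converge absolutely. We therefore compare conditional distributions instead of Jacobian determinants. The chain rule for relative entropy, used with triangular maps in \cite{Tal,BKM}, produces a sum in which every term is quadratic in the error.

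\begin{theorem}\label{thm:meas}
If \eqref{eq:good} holds, then $\tilde\pi=\tilde T_\sharp\rho$ satisfies \eqref{eq:main1} and \eqref{eq:main2}.
\end{theorem}

We turn to $W_\infty$. For $I\subset\N$, let $\E_I$ be the conditional expectation under $\mu$ given $y_I=(y_j)_{j\in I}$. Let $I_0\subset I_1\subset\cdots$ be the index sets of the $2^n$ largest entries of $c$, $n\ge0$. Put $I_{-1}=\emptyset$ and $J_n=I_n\setminus I_{n-1}$. The following estimate is related to the comparison of Wasserstein distances with negative Sobolev norms in \cite{Pey}.

\begin{proposition}\label{prop:Winf}
If $\pi_0$ and $\pi_1$ have bounded densities $f_0,f_1\ge M>0$ on $U$, then
\[
W_\infty(\pi_0,\pi_1)\le\frac1M\sum_{n\ge0}\|c\|_{\ell^2(J_n)}\,\|\E_{I_n}(f_1-f_0)\|_\infty.
\]
\end{proposition}

Under random selection, the marginal on $I_n$ has a uniform error of order $2^{n/2}N^{-1/p+1/2}$. The factor $2^{n/2}$ is exactly what the condition $c\in\ell^1$ can absorb.

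\begin{theorem}\label{thm:Winf}
Let $p\le1$ and let $N$ be large enough. With probability at least $1/2$, random selection yields a map $\tilde T\in\cT_N$ that satisfies \eqref{eq:good}, \eqref{eq:good2} and
\[
W_\infty(\tilde\pi,\pi)+W_\infty(\Phi_\sharp\tilde\pi,\Phi_\sharp\pi)\le CN^{-\frac1p+\frac12}.
\]
\end{theorem}

Thms.~\ref{thm:tr}, \ref{thm:meas} and \ref{thm:Winf} together prove Thm.~\ref{thm:main}. For the finitely many excluded values of $N$, take the identity map and enlarge $C$.

In a Hilbert space, the rate survives truncation to an $N$-dimensional latent variable. This improves the corresponding corollary in \cite[Sec.~6]{ZM2} for such spaces. Let $\Phi_N(y):=\sum_{j\le N}y_j\psi_{\pi,j}$.

\begin{corollary}\label{cor}
If $Y$ is a Hilbert space, $b$ is nonincreasing and \eqref{eq:good} holds, then
\[
W_q\big((\Phi_N\circ\tilde T)_\sharp\rho,\Phi_\sharp\pi\big)\le C_qN^{-\frac1p+\frac12}\qquad\forall q<\infty.
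\]
\end{corollary}

\section{Lower bounds}\label{sec:low}
The metrics on $U$ and $Y$ discount the late coordinates, so one might expect Wasserstein errors to decay faster than Hellinger errors. The obstruction consists of high order interactions among only $N^{o(1)}$ coordinates. It affects every family of measures with about $N$ parameters, in the following sense.

Let $W_1^{(k)}$ be the $1$-Wasserstein distance between marginals on $U_k$, taken with the $\ell^1$ metric. Call a sequence $(\cM_N)_{N\ge2}$ of sets of probability measures on $U$ \emph{admissible} if there is $A\ge1$ with the following property. For all $k,N\ge2$ and $\delta\in(0,1/2]$, the set $\cM_N$ can be covered by at most
\[
\exp\big(N\,(k\log(N/\delta))^A\big)
\]
sets of $W_1^{(k)}$-diameter at most $\delta$. Any description of measures by $N$ bits is admissible. Unbounded real parameters and adaptively chosen index sets are also allowed:

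\begin{lemma}\label{lem:adm}
For every probability measure $\rho$ on $U$, the sets $\{\tilde T_\sharp\rho:\tilde T\in\cT_N\}$ form an admissible sequence.
\end{lemma}

The proof applies equally to any maps, triangular or not, whose $k$th components form a class of pseudo-dimension $N(k\log N)^{O(1)}$. By \cite{BHLM}, this includes ReLU networks of a given architecture with $N$ weights and polylogarithmic depth.

\begin{theorem}\label{thm:low}
Let $(\cM_N)$ be admissible. Then Thm.~\ref{thm:sharp} holds with $E_{N,q}$ replaced by
\[
\inf_{\tilde\pi\in\cM_N}W_q(\Phi_\sharp\tilde\pi,\Phi_\sharp\pi).
\]
In (i), the same bound holds for $W_1$ on $(U,d_c)$ whenever $1/c_j$ grows at most polynomially.
\end{theorem}

Together with Lemma~\ref{lem:adm}, this proves Thm.~\ref{thm:sharp}.

\section{Conclusions}
For positive densities that depend holomorphically on a $p$-summable series, the optimal exponent for approximate transport is $1/p-1/2$. It is the same for distances as weak as $W_1$ and as strong as $\sqrt{\KL}$, and explicit rational triangular maps attain it. The range is $p\le1$ in general, and $p<2$ under an upper $\ell^p$-estimate if $W_\infty$ is excluded. In the Wasserstein distances, our upper and lower bounds differ by a subpolynomial factor whose exact size we have not determined. As in \cite{ZM2}, the results concern approximation, and do not account for the cost of computing the coefficients.

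\appendix
\section{Proofs of Sec.~\ref{sec:an}}
\subsection{Prop.~\ref{prop:hol}}
\textbf{Step 1. Conditional densities.} We omit the index $*$. By (a), $\Phi$ is continuous, so $\Phi(U)$ is compact and convex. By compactness and Cauchy's estimate, $\frf$ is bounded and Lipschitz on a uniform neighbourhood of $\Phi(U)$. Also, $f$ is bounded above and below by positive constants. For complex $h$, (a) gives $\|\sum_jh_j\psi_j\|\le2\|h\|_b$. Hence there is $r_0>0$, independent of $k$, such that $\hat f_k$ is holomorphic on $D_k(r_0)$ and
\begin{equation}\label{eq:lip}
|\hat f_k(z)-\hat f_k(z')|\le C\|z-z'\|_b.
\end{equation}
Decrease $r_0$ so that $|\hat f_k(x+h)/\hat f_k(x)-1|\le1/10$ for $x\in U_k$ and $\|h\|_b<r_0$. Then, on $D_k(r_0)$ and for some $c_0>0$,
\begin{equation}\label{eq:fk}
C^{-1}\le|f_k|\le C,\qquad|\arg f_k|\le\tfrac14,\qquad\Re f_k\ge c_0.
\end{equation}
Since $\hat f_{k-1}(z_{[k-1]})=\int\hat f_k(z_{[k-1]},t)\dd\mu(t)$, the bound \eqref{eq:lip} implies
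\begin{equation}\label{eq:near1}
|f_k(z)-1|\le Cb_k(1+|z_k|)\qquad\forall z\in D_k(r_0).
\end{equation}
For $t\in[-1,1]$, apply Cauchy's estimate to $f_k(\cdot,t)-1$ on $D_{k-1}(r_0)$, and use \eqref{eq:lip} in the last variable. This gives
\begin{equation}\label{eq:lipk}
|f_k(z,t)-f_k(z',t')|\le Cb_k\big(\|z-z'\|_b+|t-t'|\big)\qquad\forall z,z'\in D_{k-1}(r_0/2),\ t,t'\in[-1,1].
\end{equation}
The function $G_k$ extends holomorphically to $D_k(r_0)$ by integration along segments.

\textbf{Step 2. Extension of $T$.} We prove by induction on $k$ that $T_{[k]}$ extends holomorphically to $D_k(r)$, with
\[
E_k:=\|T_{[k]}(x+h)-T_{[k]}(x)\|_b\le B\|h\|_b\qquad(x\in U_k,\ \|h\|_b<r).
\]
Here $E_0=0$. The constant $B$ is fixed below, and $r\le r_0/2$ is then chosen so small that, in particular, $Br<r_0/2$.

Let $z=x+h$, $w=T_{[k-1]}(z_{[k-1]})$ and $t_0=T_k(x)$. The function $g(t):=G_{\pi,k}(w,t)$ is holomorphic on the convex set $\{t:(w,t)\in D_k(r_0)\}$. This set contains the disc $|t-t_0|\le r_0/(2b_k)$. As $\Re g'\ge c_0$, we have $|g(t)-g(t')|\ge c_0|t-t'|$. Thus $g$ is injective, and by Rouch\'e's theorem it takes every value at distance less than $c_0r_0/(2b_k)$ from $g(t_0)$. By \eqref{eq:KR}, \eqref{eq:fk} and \eqref{eq:lipk},
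\begin{align*}
|G_{\rho,k}(z)-g(t_0)|&\le|G_{\rho,k}(z)-G_{\rho,k}(x)|+|G_{\pi,k}(T_{[k-1]}(x),t_0)-G_{\pi,k}(w,t_0)|\\
&\le C\big(|h_k|+b_k\|h\|_b+b_kE_{k-1}\big),
\end{align*}
where $C$ does not depend on $B$ or $r$. The right side is at most $C(1+\|b\|_{\ell^\infty}^2(1+B))\,r/b_k$, which is less than $c_0r_0/(2b_k)$ for small $r$. So $g(t)=G_{\rho,k}(z)$ has a unique solution $t=:T_k(z)$. It is holomorphic in $z$ by the implicit function theorem, and
\begin{equation}\label{eq:Tk}
|T_k(z)-T_k(x)|\le C\big(|h_k|+b_k\|h\|_b+b_kE_{k-1}\big).
\end{equation}
Consequently, with $C_1$ independent of $B$, $r$ and $k$,
\[
E_k^s\le(1+C_1b_k^{2s})E_{k-1}^s+C_1\big(|b_kh_k|^s+b_k^{2s}\|h\|_b^s\big).
\]
Let $\sigma:=\sum_jb_j^{2s}$. Iterating gives $E_k^s\le C_1(1+\sigma)e^{C_1\sigma}\|h\|_b^s$. We take $B^s:=C_1(1+\sigma)e^{C_1\sigma}$, which closes the induction.

\textbf{Step 3. The derivative.} Differentiating \eqref{eq:KR} gives
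\begin{equation}\label{eq:Rk}
R_k=\frac{f_{\rho,k}}{f_{\pi,k}\circ T_{[k]}}.
\end{equation}
By \eqref{eq:fk}, $C^{-1}\le|R_k|\le C$ and $|\arg R_k|\le1/2$, which proves the first two bounds. If $z_k\in[-1,1]$, we may take $h_k=0$. Then \eqref{eq:Tk} yields $|T_k(z)|\le C$, and \eqref{eq:near1} yields $|R_k(z)-1|\le Cb_k$.\qed

\subsection{Lemma~\ref{lem:coef}}
We follow the method of \cite{CDS,CCS}, with radii adapted to an $\ell^s$ ball as in the theory of monomial expansions \cite{DMP}. Let $\kappa:=r/(4\|b\|_{\ell^s})$, and let $J\in\N$ be fixed below. For a finitely supported multi-index $\nu$, put $m:=\sum_{j>J}\nu_j$. For $j\in\supp\nu$, put
\[
\varrho_j:=\begin{cases}1+\kappa&j\le J,\\[2pt]1+\kappa+\dfrac r{2b_j}\Big(\dfrac{\nu_j}m\Big)^{1/s}&j>J.\end{cases}
\]
Then $\|(\varrho_j-1)_{j\in\supp\nu}\|_b\le3r/4$. The closed Bernstein ellipse with parameter $\varrho_j$ lies within distance $\varrho_j-1$ of $[-1,1]$. So $D_k(r)$ contains the product of these ellipses for $j\in\supp\nu$ and of the intervals $[-1,1]$ for the other $j\le k$. Let $M_{k,\nu}$ be the supremum of $|Q_k|$ on that product. By Prop.~\ref{prop:hol}, $M_{k,\nu}\le C$ always, and $M_{k,\nu}\le Cb_k$ if $\nu_k=0$.

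Integrate out the variables outside $\supp\nu$, and expand the result in Chebyshev polynomials. The coefficient with index $\nu'$ is at most $M_{k,\nu}\prod_{j\in\supp\nu}2\varrho_j^{-\nu_j'}$ in modulus. The inner product of that Chebyshev polynomial with $L_\nu$ is at most one in modulus, and vanishes unless $\nu'\ge\nu$. Summing the geometric series gives
\[
w_\nu|l_{k,\nu}|\le M_{k,\nu}A_\nu,\qquad A_\nu:=w_\nu\prod_{j\in\supp\nu}(2+2/\kappa)\varrho_j^{-\nu_j}.
\]
Define $a_{k,\nu}:=A_\nu$ if $\nu_k>0$, and $a_{k,\nu}:=b_kA_\nu$ if $\nu_k=0$. The first claim follows. Moreover $S\le(1+\sum_kb_k^p)\sum_\nu u_\nu A_\nu^p$, where the last sum runs over all finitely supported $\nu$.

That sum factors into a part with $j\le J$ and a part with $j>J$. The first part converges because $\varrho_j=1+\kappa$. For the second, use $1+2n\le3^n$, $p\le s$, and
\[
\prod_{j>J}\Big(\frac m{\nu_j}\Big)^{\nu_jp/s}\le\frac{m^m}{\prod_{j>J}\nu_j^{\nu_j}}\le\frac{e^mm!}{\prod_{j>J}\nu_j!}.
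\]
By the multinomial theorem, the second part is at most $\sum_{m\ge0}\big(C_2\sum_{j>J}(\lambda_jb_j)^p\big)^m$, with $C_2$ depending only on $\kappa$, $r$ and $p$. This is finite for large $J$.\qed

\section{Proofs of Sec.~\ref{sec:tr}}
Write $\tilde R_k:=\partial_k\tilde T_k$ and $\bar e_k(x_{[k-1]}):=\|e_k(x_{[k-1]},\cdot)\|_{L^2(\mu)}$.

\begin{lemma}\label{lem:local}
If the second condition in \eqref{eq:good} holds, then for every $x_{[k-1]}\in U_{k-1}$
\[
\big\|R_k^{1/2}-\tilde R_k^{1/2}\big\|_{L^2(\mu(\mathrm dx_k))}\le2\bar e_k,\qquad|T_k-\tilde T_k|\le8\bar e_k,\qquad\tilde R_k\ge\frac1{C(1+\bar e_k^2)}.
\]
\end{lemma}
\begin{proof}
Regard $v=(\sqrt\eta,1+Q_k)$ and $\tilde v=(\sqrt\eta,1+p_k)$ as elements of $L^2(\mu(\mathrm dx_k);\R^2)$. Then $\|v\|^2=1+\eta$ and $\|v-\tilde v\|=\bar e_k$. Also $R_k^{1/2}=|v|/\|v\|$ and $\tilde R_k^{1/2}=|\tilde v|/\|\tilde v\|$. The first bound follows from $\big\|v/\|v\|-\tilde v/\|\tilde v\|\big\|\le2\|v-\tilde v\|/\|v\|$. The second follows from $|T_k-\tilde T_k|\le2\int|R_k-\tilde R_k|\dd\mu(x_k)$ and the Cauchy--Schwarz inequality. For the third, use $|\tilde v|^2\ge\eta_0/4$ and $\|\tilde v\|^2\le4+2\bar e_k^2$.
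\end{proof}

\begin{lemma}\label{lem:hyper}
For $q\in[2,\infty)$ we have $\|\sum_\nu\alpha_\nu L_\nu\|_{L^q(\mu)}^2\le C_q\sum_\nu w_\nu^2\alpha_\nu^2$.
\end{lemma}
\begin{proof}
It suffices to treat finite sums. For $q\ge2$ and any conditional expectation $\E'$,
\[
\|g\|_q^2\le\|\E'g\|_q^2+(q-1)\|g-\E'g\|_q^2;
\]
see \cite{RX}. Apply this to $g=\sum_{n\ge0}g_n(y_{[k-1]})L_n(y_k)$. Since $\sum_{n\ge1}(2n+1)^{-2}<1$,
\[
\|g\|_q^2\le\|g_0\|_q^2+(q-1)\Big(\sum_{n\ge1}\sqrt{2n+1}\,\|g_n\|_q\Big)^2\le\|g_0\|_q^2+(q-1)\sum_{n\ge1}(2n+1)^3\|g_n\|_q^2.
\]
Induction on $k$ gives the bound $\sum_\nu(q-1)^{|\supp\nu|}u_\nu^3\alpha_\nu^2$. The claim follows with the finite constant $C_q=\prod_j\max\{1,(q-1)/\lambda_j^2\}$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:tr}]
The downward closure of $\{\nu\}$ has at most $u_\nu$ elements. For thresholding, Lemma~\ref{lem:coef} therefore gives
\[
\sum_k|\Lambda_k|\le S\eps^{-p}\le N,\qquad\err^2\le C\sum_{a_{k,\nu}<\eps}a_{k,\nu}^2\le CS\eps^{2-p}.
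\]
Since $\eta=\eta_0$, this proves \eqref{eq:good}.

For random selection, $\alpha_{k,\nu}=(1-\xi_{k,\nu}/\theta_{k,\nu})l_{k,\nu}$. These variables are independent and centred, and they vanish if $a_{k,\nu}\ge\eps$. They satisfy $\E\alpha_{k,\nu}^2\le l_{k,\nu}^2/\theta_{k,\nu}$ and $\E|\alpha_{k,\nu}|\le2|l_{k,\nu}|$. As $p\le1$,
\begin{equation}\label{eq:expect}
\E\sum_k|\Lambda_k|\le S\eps^{-p}=\frac N8,\qquad\E\,\err^2\le C\eps\,\tau(\eps),\qquad\E\sum_{k,\nu}w_\nu|\alpha_{k,\nu}|\le C\tau(\eps),
\end{equation}
where $\tau(\eps):=\sum_{a_{k,\nu}<\eps}a_{k,\nu}\le S\eps^{1-p}$. Note that $\tau(\eps)\to0$ as $\eps\to0$, also for $p=1$. With probability at least $5/8$, none of the three random quantities exceeds eight times its bound. For large $N$ this gives \eqref{eq:good2}, hence $1+p_k\ge\sqrt{\eta_0}/2$, and so \eqref{eq:good}.

Finally, Lemma~\ref{lem:local} and Jensen's inequality give $\|T_k-\tilde T_k\|_{L^q(\mu)}\le8\|e_k\|_{L^q(\mu)}$. Lemma~\ref{lem:hyper} now gives \eqref{eq:Lq}.
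\end{proof}

\section{Proofs of Sec.~\ref{sec:meas}}
\subsection{Thm.~\ref{thm:meas} and Cor.~\ref{cor}}
\begin{proof}[Proof of Thm.~\ref{thm:meas}]
Both $d_c(x,y)$ and $\|x-y\|_b\ge\|\Phi(x)-\Phi(y)\|_Y$ are at most $C\|x-y\|_{\ell^2}$. Use the coupling $(T,\tilde T)_\sharp\rho$ and the bound $f_\rho\le C$. Then \eqref{eq:main2} follows from \eqref{eq:Lq} and Minkowski's inequality.

For \eqref{eq:main1} it suffices to bound $\KL$. By \eqref{eq:Rk},
\[
t_k:=\frac{\tilde R_k\cdot f_{\pi,k}\circ\tilde T_{[k]}}{f_{\rho,k}}=\frac{\tilde R_k}{R_k}\,\omega_k,\qquad\omega_k:=\frac{f_{\pi,k}\circ\tilde T_{[k]}}{f_{\pi,k}\circ T_{[k]}}.
\]
By a change of variables, the relative entropy of the marginals of $\tilde\pi$ and $\pi$ on $U_n$ is $-\sum_{k\le n}\int\log t_k\dd\rho$. It increases to $\KL(\tilde\pi\|\pi)$ as $n\to\infty$. The substitution $x_k\mapsto\tilde T_k$ shows that $\int t_kf_{\rho,k}\dd\mu(x_k)=1$ for every $x_{[k-1]}$. Hence, with $\varphi(t):=t-1-\log t\ge0$,
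\begin{equation}\label{eq:chain}
\KL(\tilde\pi\|\pi)=\sum_k\int\varphi(t_k)\dd\rho.
\end{equation}

Fix $x_{[k-1]}$. By \eqref{eq:fk}, \eqref{eq:lipk} and Lemma~\ref{lem:local},
\[
C^{-1}\le\omega_k\le C,\qquad|\omega_k-1|^2\le Cb_k^2\sum_{j\le k}\bar e_j^2,\qquad t_k\ge\frac1{C(1+\bar e_k^2)}.
\]
If $\bar e_k\le1$, then $t_k$ is bounded below, so $\varphi(t_k)\le C(\sqrt{t_k}-1)^2$. We have
\[
\sqrt{t_k}-1=\sqrt{\omega_k/R_k}\,\big(\tilde R_k^{1/2}-R_k^{1/2}\big)+\sqrt{\omega_k}-1,
\]
and Lemma~\ref{lem:local} gives
\[
\int\varphi(t_k)f_{\rho,k}\dd\mu(x_k)\le C\Big(\bar e_k^2+b_k^2\sum_{j\le k}\bar e_j^2\Big).
\]
If $\bar e_k>1$, the same bound holds, since the left side equals $-\int(\log t_k)f_{\rho,k}\dd\mu(x_k)\le\log(C(1+\bar e_k^2))$. Insert this into \eqref{eq:chain}. As $b\in\ell^2$, we obtain
\[
\KL(\tilde\pi\|\pi)\le C\sum_k\|e_k\|_{L^2(\mu)}^2\le C\,\err^2.\qedhere
\]
\end{proof}

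\begin{proof}[Proof of Cor.~\ref{cor}]
We have $\|\Phi(T)-\Phi_N(\tilde T)\|_Y\le\|T-\tilde T\|_b+\|\sum_{j>N}T_j\psi_{\pi,j}\|_Y$. The first term was estimated above. Since $T_\sharp\rho=\pi\le C\mu$, the $L^q(\rho)$-norm of the second is at most $C\|\sum_{j>N}y_j\psi_{\pi,j}\|_{L^q(\mu;Y)}$. By the Kahane--Khintchine inequality, this is at most $C_q(\sum_{j>N}b_j^2)^{1/2}\le C_qN^{-1/p+1/2}$.
\end{proof}

\subsection{Prop.~\ref{prop:Winf}}
For Lipschitz functions on a cube of any dimension,
\begin{equation}\label{eq:poinc}
\int\Big|g-\int g\dd\mu\Big|\dd\mu\le\int|\nabla g|_2\dd\mu.
\end{equation}
This follows from Pisier's Gaussian $L^1$ Poincar\'e inequality \cite{Pis86}, whose constant is $\sqrt{\pi/2}$. Indeed, the increasing map from the standard Gaussian to the uniform law on $[-1,1]$ is $\sqrt{2/\pi}$-Lipschitz.

Let $\delta$ be the asserted bound, which we may assume finite, and let $F\subseteq U$ be closed and nonempty. For $\zeta>0$, choose a nonincreasing $\chi\in C^1(\R)$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[\zeta,\infty)$. For $t\in[0,1]$ put
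\[
g_t:=\chi\big(d_c(\cdot,F)-t\delta\big),\qquad\omega_t:=-\chi'\big(d_c(\cdot,F)-t\delta\big),\qquad f_t:=(1-t)f_0+tf_1.
\]
Then $\partial_tg_t=\delta\omega_t$, and $|\partial_jg_t|\le c_j\omega_t$ almost everywhere. Applying \eqref{eq:poinc} in the variables $J_n$ gives
\[
\|(\E_{I_n}-\E_{I_{n-1}})g_t\|_{L^1}\le\Big\|g_t-\int g_t\dd\mu(y_{J_n})\Big\|_{L^1}\le\|c\|_{\ell^2(J_n)}\int\omega_t\dd\mu.
\]
Since $f_1-f_0$ has mean zero, martingale convergence yields
\[
\Big|\int g_t(f_1-f_0)\dd\mu\Big|=\Big|\sum_{n\ge0}\int(\E_{I_n}-\E_{I_{n-1}})g_t\cdot\E_{I_n}(f_1-f_0)\dd\mu\Big|\le M\delta\int\omega_t\dd\mu.
\]
Therefore
\[
\frac{\mathrm d}{\mathrm dt}\int g_tf_t\dd\mu=\delta\int\omega_tf_t\dd\mu+\int g_t(f_1-f_0)\dd\mu\ge0.
\]
Compare $t=0$ with $t=1$ and let $\zeta\to0$. This gives $\pi_0(F)\le\pi_1(\{d_c(\cdot,F)\le\delta\})$ for every closed $F$. By Strassen's theorem \cite{Str}, this property implies that there is a coupling supported on $\{d_c\le\delta\}$.\qed

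\subsection{Thm.~\ref{thm:Winf}}
\begin{lemma}\label{lem:gauss}
Let $\alpha_i$ be independent centred random variables. Let $\phi_i\in C^1(U_n)$ satisfy $\|\phi_i\|_\infty+\sum_j\|\partial_j\phi_i\|_\infty\le\omega_i$, and assume $\sum_i\omega_i\E|\alpha_i|<\infty$. Then, with an absolute constant $C$,
\[
\E\Big\|\sum_i\alpha_i\phi_i\Big\|_\infty^2\le Cn\sum_i\omega_i^2\,\E\alpha_i^2.
\]
\end{lemma}
\begin{proof}
By Fatou's lemma we may assume that the sum is finite. By symmetrization and the comparison of Rademacher with Gaussian averages \cite{LT}, it suffices to bound $\E\|G\|_\infty^2$ for $G=\sum_ig_i\alpha_i\phi_i$, with fixed $\alpha_i$ and independent standard Gaussians $g_i$. Put
\[
\Sigma^2:=\sum_i\omega_i^2\alpha_i^2,\qquad\sigma_j^2:=\sum_i\alpha_i^2\omega_i\|\partial_j\phi_i\|_\infty,
\]
so that $\sum_j\sigma_j^2\le\Sigma^2$. The Cauchy--Schwarz inequality gives $\E|G(y)-G(y')|^2\le\sum_j\sigma_j^2|y_j-y_j'|^2$. The Sudakov--Fernique comparison with $\sum_j\sigma_jg_jy_j$ then gives $\E\sup G\le\sum_j\sigma_j\le\sqrt n\,\Sigma$. Thus $\E\|G\|_\infty\le\E|G(0)|+2\E\sup G\le3\sqrt n\,\Sigma$. By the Gaussian Poincar\'e inequality, $\|G\|_\infty$ has variance at most $\Sigma^2$.
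\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:Winf}]
Here $b\in\ell^1$, and $\Phi$ is $1$-Lipschitz for $d_b$. After replacing $c$ by $c+b$, it suffices to bound $W_\infty$ on $(U,d_c)$. Recall that $\eta=0$, so that $v_k:=1+Q_k=\sqrt{R_k}$. Define
\[
\ell(x):=2\sum_k\Big(\int v_ke_k\dd\mu(x_k)-\frac{e_k}{v_k}\Big),\qquad\cE(x):=\Big(\sum_k(e_k^2+\bar e_k^2)\Big)^{1/2}.
\]
For finite nonempty $I\subset\N$, put
\[
\Theta_I:=\int\sup_{x_I}\big(|\ell|+\cE\big)\dd\mu(x_{\N\setminus I}).
\]

\textbf{Step 1. The mean of $\Theta_I$.} We have $\ell=\sum_{k,\nu}\alpha_{k,\nu}\phi_{k,\nu}$ with $\phi_{k,\nu}=2\int v_kL_\nu\dd\mu(x_k)-2L_\nu/v_k$. Cauchy's estimate on $D_k(r)$ gives $\|\partial_jv_k\|_\infty\le Cb_j$ on $U_k$. By \eqref{eq:Lnu}, it follows that
\[
\|\phi_{k,\nu}\|_\infty+\sum_j\|\partial_j\phi_{k,\nu}\|_\infty\le Cw_\nu.
\]
Fix $x_{\N\setminus I}$ and apply Lemma~\ref{lem:gauss} in the variables $x_I$, once to $\ell$ and once to each $e_k$. Note also that $\int\sup_{x_I}\bar e_k^2\dd\mu\le\int\sup_{x_I}e_k^2\dd\mu$. With \eqref{eq:expect} we obtain
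\[
\E\,\Theta_I\le C\big(|I|\,\E\,\err^2\big)^{1/2}\le C|I|^{1/2}N^{-\frac1p+\frac12}.
\]
By the choice of the sets $J_n$, we have $2^{n/2}\|c\|_{\ell^2(J_n)}\le2^n\max_{J_n}c\le4\|c\|_{\ell^1(J_{n-1})}$ for $n\ge1$. Summing over $n$ and using Markov's inequality, we find that with probability at least $7/8$
\begin{equation}\label{eq:Theta}
\sum_{n\ge0}\|c\|_{\ell^2(J_n)}\Theta_{I_n}\le CN^{-\frac1p+\frac12}.
\end{equation}
From now on assume \eqref{eq:Theta} and the event in Thm.~\ref{thm:tr}. They hold together with probability at least $1/2$.

\textbf{Step 2. The density ratio.} By \eqref{eq:good2}, $|e_k/v_k|\le1/2$, $\bar e_k\le1/2$ and $\cE\le1$. Since $\tilde R_k=(v_k-e_k)^2/\int(v_k-e_k)^2\dd\mu(x_k)$ and $\int v_k^2\dd\mu(x_k)=1$,
\begin{equation}\label{eq:logR}
\log\frac{\tilde R_k}{R_k}=2\int v_ke_k\dd\mu(x_k)-\frac{2e_k}{v_k}+O(e_k^2+\bar e_k^2),
\end{equation}
uniformly in $k$ and $x$. In particular, $\sum_k\|\log\tilde R_k\|_\infty\le C\sum_k(b_k+\|e_k\|_\infty)\le C$.

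Only finitely many components of $\tilde T$ differ from the identity. So $\tilde\pi$ has a density $\tilde f$, given by $(\tilde f\circ\tilde T)\prod_k\tilde R_k=f_\rho$, and $C^{-1}\le\tilde f\le C$. Multiplying the identities \eqref{eq:Rk} gives $(f_\pi\circ T)\prod_kR_k=f_\rho$. Hence
\[
t:=\frac{f_\pi\circ\tilde T}{\tilde f\circ\tilde T}=\frac{f_\pi\circ\tilde T}{f_\pi\circ T}\prod_k\frac{\tilde R_k}{R_k}\in[C^{-1},C].
\]
By Lemma~\ref{lem:local}, the logarithm of the first factor is $O(\|T-\tilde T\|_b)=O(\cE)$. Together with \eqref{eq:logR}, this gives $|1-t|\le C(|\ell|+\cE)$.

\textbf{Step 3. Marginals.} Let $g\in L^1(\mu)$ depend only on $y_I$. For fixed $x_{\N\setminus I}$, the map $x_I\mapsto(\tilde T_k(x))_{k\in I}$ is a triangular diffeomorphism of $[-1,1]^I$. Its Jacobian is $\prod_{k\in I}\tilde R_k\ge C^{-1}$. Integrating first over $x_I$, we get
\[
\Big|\int g\,(\tilde f-f_\pi)\dd\mu\Big|=\Big|\int(g\circ\tilde T)(1-t)\dd\rho\Big|\le C\,\Theta_I\|g\|_{L^1(\mu)}.
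\]
Thus $\|\E_I(\tilde f-f_\pi)\|_\infty\le C\Theta_I$. Prop.~\ref{prop:Winf} and \eqref{eq:Theta} complete the proof.
\end{proof}

\section{Proofs of Sec.~\ref{sec:low}}
\subsection{Lemma~\ref{lem:adm}}
Let $j\le k$. A downward closed set $\Lambda_j$ with at most $N$ elements lies in $\{0,\dots,N\}^j$, so there are at most $\exp(CNk\log N)$ choices for it. Fix one. For given $y$ and $t$, the condition $\tilde T_j(y)>t$ is a polynomial inequality of degree at most two in $\eta$ and the coefficients of $p_j$. By Warren's bound on sign patterns \cite{War}, these functions $\tilde T_j$ form a class of pseudo-dimension at most $CN$.

Haussler's theorem \cite{Hau} implies that a class of $[-1,1]$-valued functions of pseudo-dimension at most $V$, with $V\ge1$, can be covered by $(C/\delta')^{CV}$ sets of $L^1(\rho)$-diameter at most $\delta'\le1$. Apply it with $\delta'=\delta/k$ to each of the first $k$ components. Since
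\[
W_1^{(k)}(\tilde T_\sharp\rho,\tilde T'_\sharp\rho)\le\sum_{j\le k}\|\tilde T_j-\tilde T_j'\|_{L^1(\rho)},
\]
the logarithm of the covering number is at most $CNk(k\log N+\log(Ck/\delta))$. This has the required form.\qed

\subsection{Thm.~\ref{thm:low}}
\textbf{Step 1. A family of targets.} Split $\N$ into consecutive blocks $B_1,B_2,\dots$, where $B_i$ consists of $m_i$ groups of $n_i$ indices each. Let $k_i:=\max B_i$. For $t,t'\in[1,2]$, let $Y$ be the sequence space with norm
\[
\|u\|_Y:=\Big(\sum_{\text{groups }\Gamma}\|u_\Gamma\|_{\ell^{t'}}^t\Big)^{1/t}.
\]
We use the same formula on $Y_\C$. For $j\in B_i$, let $\psi_j$ be $\beta_i$ times the $j$th unit vector. Put $\tau_i:=\beta_im_i^{1/t}n_i^{1/t'}$ and assume $\sum_i\tau_i^t\le1$. Then $\Phi(y)$ converges for all $y\in U$, and $\|\Phi(y)\|_Y\le1$.

For each $i$, let $P_i$ be a real form that is linear in each of the $m_i$ groups $u^{(1)},\dots,u^{(m_i)}$ of $B_i$. Assume that, for complex arguments,
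\begin{equation}\label{eq:form}
|P_i(u)|\le\prod_{l=1}^{m_i}\|u^{(l)}\|_{\ell^{t'}}.
\end{equation}
By the inequality of arithmetic and geometric means, $|P_i(u)|\le(\|u\|_Y/m_i^{1/t})^{m_i}$. Therefore
\[
\frf(u):=1+\sum_i2^{-i-1}\big(m_i^{1/t}/2\big)^{m_i}P_i(u)
\]
is holomorphic on $\{\|u\|_Y<2\}$, and $|\frf-1|\le1/2$ there. Each $P_i\circ\Phi$ has mean zero under $\mu$, so $\frf\circ\Phi$ satisfies (b) and (c). The marginal of $\pi$ on $B_i$ depends only on $P=P_i$. We call it $\pi_P$; its density is
\[
1+\gamma_i\bar P(y),\qquad\gamma_i:=2^{-i-1}(\tau_i/2)^{m_i},\qquad\bar P(y):=n_i^{-m_i/t'}P(y).
\]
On the cube, $|\bar P|\le1$. Since $\bar P$ is affine in each variable, also $|\partial_j\bar P|\le1$.

\textbf{Step 2. Counting.} On each block we use the $\ell^1$ metric. Let $q\in\{1,\infty\}$. Suppose that we have numbers $K_i\to\infty$, $\Delta_i>0$ and $\delta_i\in(0,1/2]$, and sets $\mathcal P_i$ of at least $\frac12e^{K_i/8}$ forms satisfying \eqref{eq:form}, with the following property. For distinct $P,P'\in\mathcal P_i$ and probability measures $\alpha,\alpha'$ on $[-1,1]^{B_i}$,
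\begin{equation}\label{eq:sep}
W_q(\alpha,\pi_P)\le\Delta_i\ \text{ and }\ W_q(\alpha',\pi_{P'})\le\Delta_i\quad\Longrightarrow\quad W_1(\alpha,\alpha')>\delta_i.
\end{equation}
Put
\[
N_i:=\Big\lfloor\frac{K_i}{16\,(k_i\log(K_i/\delta_i))^A}\Big\rfloor.
\]
For large $i$, the union $\bigcup_{N\le N_i}\cM_N$ can be covered by at most $N_ie^{K_i/16}<|\mathcal P_i|$ sets of $W_1^{(k_i)}$-diameter at most $\delta_i$. By \eqref{eq:sep}, each of these sets has block marginals within $\Delta_i$ of at most one $\pi_P$. So we can choose $P_i\in\mathcal P_i$ such that $\pi_{P_i}$ is at $W_q$-distance more than $\Delta_i$ from all block marginals of the union. For the finitely many remaining $i$, take $P_i=0$.

The map $\Phi$ is a homeomorphism onto its image, and $\|\Phi(y)-\Phi(y')\|_Y\ge\beta_ik_i^{-1}\|y-y'\|_{\ell^1(B_i)}$. Hence, for all large $i$,
\begin{equation}\label{eq:lower}
\inf_{\tilde\pi\in\cM_N}W_q(\Phi_\sharp\tilde\pi,\Phi_\sharp\pi)\ge\frac{\beta_i\Delta_i}{k_i}\qquad\forall N\le N_i.
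\end{equation}
On $(U,d_c)$, the same holds with $\min_{B_i}c$ in place of $\beta_i/k_i$. For a given $N$, we always use the least $i$ with $N_i\ge N$.

\textbf{Step 3. Random forms.} Let $t'=2$ and $q=1$. We omit the index $i$ and set $K:=n^m$. For $\sigma\in\{\pm1\}^K$, consider
\[
P^\sigma(u):=\frac1{13m\sqrt n}\sum_{j_1,\dots,j_m=1}^n\sigma_{j_1\dots j_m}u^{(1)}_{j_1}\cdots u^{(m)}_{j_m}.
\]
At least half of these forms satisfy \eqref{eq:form}. This is a Kahane--Salem--Zygmund type estimate, cf.~\cite{Boa}, and we recall the argument. The unit sphere of $\C^n$ has a $1/(2m)$-net with at most $(1+4m)^{2n}$ points. The norm of an $m$-linear form is at most twice its maximum on the product of these nets. At a fixed tuple of unit vectors, and for uniformly random $\sigma$, Hoeffding's inequality shows that the unnormalized sum exceeds $x$ in modulus with probability at most $4e^{-x^2/4}$. For $x=6.5\,m\sqrt n$, the union bound is less than $1/2$.

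By Hoeffding's inequality again, a Hamming ball of radius $K/4$ contains at most $2^Ke^{-K/8}$ points. Greedy selection thus yields at least $\frac12e^{K/8}$ forms satisfying \eqref{eq:form} whose sign vectors pairwise differ in at least $K/4$ entries. For two of them, the function $(\bar P-\bar P')/2$ is $1$-Lipschitz. Using it as a test function gives
\[
W_1(\pi_P,\pi_{P'})\ge\frac\gamma2\|\bar P-\bar P'\|_{L^2(\mu)}^2\ge\frac{\gamma\,3^{-m}}{2\,(13m)^2n}=:4\Delta.
\]
So \eqref{eq:sep} holds with $\delta=\Delta$.

\textbf{Step 4. Proof of (i).} Take $t=t'=2$, $m_i=i$, $n_i=2^i$ and $\beta_i=(2i^32^i)^{-1/p}$. Then $Y=\ell^2$. With $b_j=\|\psi_j\|_Y$ we have $\sum_jb_j^p=\sum_i1/(2i^2)<1$. Hence (a) holds and $\sum_i\tau_i^2\le1$. Moreover,
\[
\log k_i=O(i),\qquad\log_2\Delta_i=-\Big(\frac1p-\frac12\Big)i^2+O(i\log i),\qquad\log_2N_i=i^2-O(i).
\]
The least $i$ with $N_i\ge N$ satisfies $i^2=\log_2N+O(i)$, so \eqref{eq:lower} gives (i). If $1/c_j$ grows polynomially, then $\min_{B_i}c\ge2^{-O(i)}$, which gives the claim on $(U,d_c)$.

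\textbf{Step 5. Proof of (ii).} Take $t=1$, $t'=2$, $m_i=2^i$ and $n_i=2^{\lceil\sqrt i\rceil}$, and choose $\beta_i$ so that $\tau_i=1/(2i^2)$. Then $\beta_i\le2^{-i}$. So $\sum_j\|\psi_j\|_Y^p=\sum_im_in_i\beta_i^p<\infty$ for every $p>1$. Furthermore,
\[
\log_2N_i=2^i\lceil\sqrt i\rceil-O(i),\qquad\log\frac{k_i}{\beta_i\Delta_i}=O(2^i\log i)=o(\log N_{i-1}).
\]
Since $N>N_{i-1}$, \eqref{eq:lower} gives (ii).

\textbf{Step 6. Proof of (iii).} Take $t=t'=p$ and $q=\infty$. Let $p'=p/(p-1)$, $m_i=\lceil p'\rceil i$ and $n_i=2^i$, and choose $\beta_i$ so that $\tau_i=1/(2i^2)$. Then $Y=\ell^p$, and (a) holds with $b_j=\|\psi_j\|_Y$, since $\sum_jb_j^p=\sum_i\tau_i^p<1$.

Omit the index $i$ from $m$, $n$ and $\gamma$. Let $F$ be an $n\times n$ Hadamard matrix and put $z^{(l)}:=n^{-1/p'}Fu^{(l)}$. By Riesz--Thorin interpolation, $\|z^{(l)}\|_{\ell^{p'}}\le\|u^{(l)}\|_{\ell^p}$. Split $\{1,\dots,m\}$ into sets $S_1,\dots,S_i$ of size $\lceil p'\rceil$. For $K:=n^i$ and $\sigma\in\{\pm1\}^K$, define
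\[
P^\sigma(u):=\sum_{j_1,\dots,j_i=1}^n\sigma_{j_1\dots j_i}\prod_{a=1}^i\prod_{l\in S_a}z^{(l)}_{j_a}.
\]
By H\"older's inequality, all $2^K$ of these forms satisfy \eqref{eq:form}.

Suppose that $\sigma_{j_1\dots j_i}=1=-\sigma'_{j_1\dots j_i}$. Let $v$ be the vertex of the cube whose $l$th group is the $j_a$th row of $F$ for $l\in S_a$. Then $\bar P^\sigma(v)=1=-\bar P^{\sigma'}(v)$. Set
\[
D:=mn,\qquad h:=\frac1{4D},\qquad\Delta:=\frac{\gamma h}{100D},\qquad V_x:=\{y\in[-1,1]^D:\|y-v\|_{\ell^\infty}\le x\}.
\]
On $V_{2h}$, the two block densities are at least $1+\gamma/2$ and at most $1-\gamma/2$, respectively. Let $g$ be a $\Delta^{-1}$-Lipschitz function with values in $[0,1]$ that equals one on $V_h$ and zero outside $V_{h+\Delta}$. If $\alpha$ and $\alpha'$ satisfy the hypothesis of \eqref{eq:sep} for $P^\sigma$ and $P^{\sigma'}$, then
\begin{align*}
\int g\dd\alpha-\int g\dd\alpha'&\ge\pi_{P^\sigma}(V_{h-\Delta})-\pi_{P^{\sigma'}}(V_{h+2\Delta})\\
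&\ge\Big(\frac h2\Big)^D\Big[\Big(1+\frac\gamma2\Big)\Big(1-\frac\gamma{100}\Big)-\Big(1-\frac\gamma2\Big)\Big(1+\frac\gamma{25}\Big)\Big]\ge\frac\gamma2\Big(\frac h2\Big)^D.
\end{align*}
Thus \eqref{eq:sep} holds with $\delta=\Delta\gamma(h/2)^D/4$. As $\log(1/\delta_i)\le2^{O(i)}$ and $k_i\le2^{O(i)}$, we get $\log_2N_i=i^2-O(i)$. On the other hand, $\log(k_i/(\beta_i\Delta_i))=O(i\log i)$. Now \eqref{eq:lower} gives (iii).\qed

\end{document}
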